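\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin={3cm,3cm},vmargin={2.4cm,2.6cm}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\osc}{\operatorname{osc}}

\title{Gradient estimates for the $p$-Laplacian on manifolds with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine when Iwaniec's global $L^q$ gradient estimate for the $p$-Laplacian survives gluing. It is invariant under every change of the metric and the topology of a connected complete manifold on a compact set. For connected sums of manifolds with Ricci curvature bounded below, we give a necessary and sufficient condition. On an $n$-manifold with the Euclidean Sobolev inequality and asymptotically non-negative Ricci curvature, the estimate fails exactly when there are several ends and $p<n\leq q$. In the same class, the scale-invariant Cheng--Yau estimate for $p$-harmonic functions holds exactly when there is one end.
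\end{abstract}

\section{Introduction}

Throughout, manifolds are smooth, connected, complete and non-compact. Let $1<p<\infty$ and $A(\xi)=|\xi|^{p-2}\xi$. For every vector field $G\in L^{p'}$ on a manifold $M$, the equation
\begin{equation}\label{eq}
\dv A(\nabla u)=\dv G
\end{equation}
has a weak solution $u$, unique up to a constant, whose gradient lies in the $L^p$ closure of $\nabla C_0^\infty(M)$. It satisfies $\|\nabla u\|_p^{p-1}\leq\|G\|_{p'}$. For $p<q<\infty$, the \emph{nonlinear Calder\'on--Zygmund estimate} is the inequality
\begin{equation}\label{CZ}\tag{$CZ_{p,q}$}
\|\nabla u\|_q^{p-1}\leq C\|G\|_{q/(p-1)},\qquad\forall G\in L^{p'}\cap L^{q/(p-1)}.
\end{equation}
We also consider two pointwise estimates. They are required to hold, with a single constant, for every ball $B(x,\rho)$ and every $p$-harmonic function $w$ on it:
\begin{equation}\label{L}\tag{$L_p$}
|\nabla w(x)|^p\leq\frac{C}{|B(x,\rho)|}\int_{B(x,\rho)}|\nabla w|^p,
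\end{equation}
\begin{equation}\label{CY}\tag{$CY_p$}
|\nabla w(x)|\leq\frac{C}{\rho}\,w(x)\qquad\text{if }w>0.
\end{equation}
On $\R^n$, \eqref{CZ} holds for all $q>p$ by a theorem of T. Iwaniec \cite{Iw}. The basic pointwise result on manifolds is due to Cheng and Yau \cite{CY} for $p=2$, and to X. Wang and L. Zhang in general:

\begin{thm}[\cite{WZ}]\label{WZ}
If $\Ric\geq-\kappa^2$ on a ball $B(x,\rho)$ of an $n$-manifold, and $w>0$ is $p$-harmonic there, then $|\nabla\log w|\leq C(n,p)(\kappa+\rho^{-1})$ on $B(x,\rho/2)$.
\end{thm}

The right-hand side does not tend to zero with $1/\rho$ unless $\kappa=0$. Thus the slightest amount of negative curvature, such as the one produced by attaching a handle, destroys the large-scale content of this theorem. This leads to the problem that we study.

\begin{Question}\label{Q}
For which exponents do \eqref{CZ}, \eqref{L} and \eqref{CY} persist after a compact perturbation or a connected sum? For which exponents do they hold if the Ricci curvature is only asymptotically non-negative?
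\end{Question}

For $p=2$ there is a large literature. The map $G\mapsto\nabla u$ is then the Hodge projector $\mathcal R\mathcal R^*$, where $\mathcal R=\nabla\Delta^{-1/2}$ is the Riesz transform. Carron, Coulhon and Hassell \cite{CCH} showed that on $\R^n\#\R^n$, $n\geq3$, $\mathcal R$ is bounded on $L^q$ exactly for $1<q<n$. Under a Sobolev inequality and a lower Ricci bound, Carron \cite{Ca} proved a gluing theorem below the Sobolev dimension. In the same setting Devyver \cite{De} showed that the relevant threshold is given by $q$-hyperbolicity, and that it disappears if there is only one end. Very recently He \cite{He} proved that $\mathcal R$ is bounded for all exponents on one-ended manifolds with a Sobolev inequality of dimension $\nu>2$ and $\Ric_-\in L^{\nu/2-\varepsilon}\cap L^\infty$. As for the pointwise estimates, Q.~S. Zhang \cite{Zh} found a sufficient condition for a perturbation of a metric with $\Ric\geq0$ to preserve $(CY_2)$. The perturbation theorem of Jiang and Lin \cite{JL} covers all compactly supported changes of such a metric but, as they point out, gives neither the stability of $(CY_2)$ nor changes of topology.

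These works rest on heat kernels, resolvents or Green functions, and so on linearity. For $p\neq2$, the gradient estimates that we know of in the presence of negative curvature are either local or subject to a smallness condition (see \cite{KZ,WWZ}), and we know of no global gluing result. We answer Question \ref{Q} for all $1<p<\infty$ in the classes of manifolds described below.

\begin{defin}
Let $\D_s(M)$ be the set of functions $u$ for which there are $\varphi_j\in C_0^\infty(M)$ with $\varphi_j\to u$ in $L^s_{loc}$ and $\nabla\varphi_j\to\nabla u$ in $L^s$. The manifold is \emph{$s$-parabolic} if $1\in\D_s(M)$, and \emph{$s$-hyperbolic} otherwise.

We call $M$ a \emph{connected sum} of $M_1,\dots,M_k$, $k\geq1$, if $M$ and $M_1\sqcup\dots\sqcup M_k$ become isometric after the interior of a compact smooth domain is removed from each. For $k=1$ we call $M$ a \emph{compact perturbation} of $M_1$.
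\end{defin}

Our first result is the following.

\begin{thm}\label{glue}
Let $1<p<q<\infty$, and let $M$ be a connected sum of manifolds $M_1,\dots,M_k$ with Ricci curvature bounded below. Then \eqref{CZ} holds on $M$ if and only if it holds on every $M_i$ and one of the following conditions is satisfied:
\begin{enumerate}
\item[(a)] at most one of the $M_i$ is $p$-hyperbolic;
\item[(b)] every $M_i$ that is $p$-hyperbolic is also $q$-hyperbolic.
\end{enumerate}
In case (a) the curvature assumption is not needed. In particular, \eqref{CZ} is invariant under compact perturbations of an arbitrary manifold.
\end{thm}

For the second result, fix $o\in M$ and put $r=d(o,\cdot)$. We consider the Sobolev inequality
\begin{equation}\label{S}\tag{$S$}
\|f\|_{\frac{2n}{n-2}}\leq C\|\nabla f\|_2,\quad\forall f\in C_0^\infty(M),\qquad n=\dim M\geq3,
\end{equation}
and the condition of asymptotically non-negative Ricci curvature
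\begin{equation}\label{Ri}\tag{$R$}
\Ric\geq-\kappa(r),\qquad \kappa:[0,\infty)\to[0,\infty)\text{ non-increasing},\quad\int_0^\infty t\kappa(t)\,dt<\infty.
\end{equation}

\begin{thm}\label{point}
Let $1<p<\infty$.
\begin{enumerate}
\item Every compact perturbation of a manifold with $\Ric\geq0$ satisfies \eqref{L} and \eqref{CY}.
\item If $M$ satisfies \eqref{S} and \eqref{Ri}, then each of \eqref{L} and \eqref{CY} holds if and only if $M$ has one end.
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Theorem \ref{glue} assumes no Sobolev, Poincar\'e or doubling inequality, and it loses no exponent.
\item No smallness is required in \eqref{Ri}. The condition holds whenever $\Ric\geq0$ outside a compact set.
\item Our main concern is $p\neq2$. For $p=2$ the results overlap with the linear theory recalled above.
\item We do not treat $q<p$, nor manifolds that satisfy \eqref{Ri} alone.
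\end{enumerate}
\end{rem}

The two theorems give the exact range of \eqref{CZ} in two classes of manifolds.

\begin{cor}\label{c1}
Assume \eqref{S} and \eqref{Ri}, and let $1<p<q<\infty$. Then \eqref{CZ} fails if and only if $M$ has at least two ends and $p<n\leq q$.
\end{cor}

\begin{cor}\label{c2}
Let $M$ be a connected sum of manifolds $M_1,\dots,M_k$ with $\Ric\geq0$. Choose $o_i\in M_i$ and set
$$I_i(s)=\int_1^\infty\left(\frac{t}{|B(o_i,t)|}\right)^{\frac1{s-1}}dt.$$
For $1<p<q<\infty$, \eqref{CZ} fails on $M$ if and only if there are $i\neq j$ with $I_i(p)<\infty$, $I_j(p)<\infty$ and $I_i(q)=\infty$.
\end{cor}

Section 2 collects the facts on the $p$-Laplacian that we need. Section 3 contains the proofs of the theorems and of the corollaries.

\section{About the $p$-Laplacian}

An end of a manifold cannot always be capped off. For this reason, in this section and in Theorem \ref{glue} we allow a compact boundary near which the metric is a product. Test functions need not vanish on it, so that all equations carry the Neumann condition. Local statements near the boundary follow from interior ones by even reflection to the double. We write $a\lesssim b$ for $a\leq Cb$, where $C$ depends only on the manifolds and the exponents, and $B_R=B(o,R)$, $S_R=\partial B_R$.

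Put $e(\xi,\eta)=\langle A(\xi)-A(\eta),\xi-\eta\rangle$. It is classical that $e(\xi,\eta)\geq c(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$. Distinguishing whether $|\xi-\eta|\leq\delta|\eta|$ or not, we get for all $\delta>0$
\begin{equation}\label{mono}
|\xi-\eta|\leq\delta|\eta|+C_\delta\,e(\xi,\eta)^{1/p}.
\end{equation}
We use the maximum principle, the Caccioppoli inequality and the local $C^{1,\alpha}$ estimates for $p$-harmonic functions \cite{To}. These functions are smooth where their gradient is non-zero. We also use the local form of Iwaniec's theorem \cite{Iw,KZ}: if $u$ solves \eqref{eq}, $q>p$, $Q$ is compact and $Q'$ is a compact neighbourhood of $Q$, then
\begin{equation}\label{local}
\|\nabla u\|_{L^q(Q)}\leq C_{Q,Q'}\left(\|\nabla u\|_{L^p(Q')}+\|G\|_{L^{q/(p-1)}(Q')}^{1/(p-1)}\right).
\end{equation}

Suppose that $\Ric\geq-C(1+r)^{-2}$, as is the case under \eqref{Ri}. Call a ball $B=B(x,\rho)$ \emph{admissible} if $\rho\leq(1+r(x))/10$. Then $\Ric\geq-C\rho^{-2}$ on $5B$. By Bishop--Gromov comparison and Buser's inequality, the Poincar\'e inequalities hold on admissible balls with uniform constants, and so does Morrey's inequality (see \cite{SC,HK}):
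\begin{equation}\label{morrey}
\osc_Bf\lesssim\rho\left(\frac1{|B|}\int_{2B}|\nabla f|^s\right)^{1/s},\qquad s>n.
\end{equation}
Moreover, \emph{\eqref{CY} and \eqref{L} hold on admissible balls}. The first is Theorem \ref{WZ}. It gives $|\nabla w(x)|\lesssim\rho^{-1}\osc_{B/4}w$, and the second follows from Moser's local bound \cite{KS} and the Poincar\'e inequality.

A manifold is $s$-hyperbolic if and only if $\|\varphi\|_{L^s(Q)}\leq C_Q\|\nabla\varphi\|_s$ for all compact $Q$ and all $\varphi\in C_0^\infty$ (see \cite{Tr}). Hence every $L^s$ limit of gradients of test functions is the gradient of an element of $\D_s$. In the hyperbolic case the test functions converge locally. In the parabolic case they do so after subtracting constants, and constants belong to $\D_s$. From now on, a \emph{solution} is a pair $(u,G)\in\D_p\times L^{p'}$ satisfying \eqref{eq}. Every element of $\D_p$ may be used as a test function.

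The next lemma is the Kelvin--Nevanlinna--Royden criterion of \cite{GT}, with an additional uniform bound.

\begin{lem}\label{field}
Let $M$ be $s$-hyperbolic, with Ricci curvature bounded below. There is a vector field $Z\in L^{s'}\cap L^\infty$ such that $\nu=\dv Z$ is bounded, compactly supported and of integral $1$. For $1<t\leq s$,
\begin{equation}\label{pairing}
\int u\,\nu=-\int\langle Z,\nabla u\rangle,\qquad\forall u\in\D_t(M).
\end{equation}
In particular, $M$ is $t$-hyperbolic.
\end{lem}

\begin{proof}
Let $Q$ be a compact smooth domain. Let $g$ minimize $\int|\nabla g|^s$ among the elements of $\D_s$ equal to $1$ on $Q$. By hyperbolicity the minimizer exists and its energy $\E$ is positive. We have $0\leq g\leq1$, and $g$ is $s$-harmonic outside $Q$. Let $\zeta$ be smooth, equal to $0$ near $Q$ and to $1$ outside a compact set, and put
$$Z=-\E^{-1}\zeta\,|\nabla g|^{s-2}\nabla g\in L^{s'}.$$
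Theorem \ref{WZ}, applied to $1+g$, shows that $\nabla g$ is bounded on the support of $\zeta$. So $Z$ and $\nu=-\E^{-1}|\nabla g|^{s-2}\langle\nabla g,\nabla\zeta\rangle$ are bounded. Testing the Euler--Lagrange equation with $g-1+\zeta$ gives $\int\nu=1$. Since $Z\in L^{t'}$, \eqref{pairing} extends from $C_0^\infty$ to $\D_t$. It fails for $u=1$, whence the last assertion.
\end{proof}

We finish with the passage from pointwise to integral estimates. The method is that of Caffarelli and Peral \cite{CP}, in the stopping time form of Acerbi and Mingione \cite{AM}.

\begin{prop}\label{LCZ}
If the volume of $M$ is doubling and \eqref{L} holds, then \eqref{CZ} holds for all $q>p$.
\end{prop}

\begin{proof}
Let $(u,G)$ be a solution, $B$ a ball, and $w$ the $p$-harmonic function with $w-u\in W_0^{1,p}(B)$. Then $\int_B|\nabla w|^p\leq\int_B|\nabla u|^p$ and $\int_Be(\nabla w,\nabla u)=\int_B\langle G,\nabla u-\nabla w\rangle$. By \eqref{mono} and Young's inequality, for each $\delta>0$ there is $N_\delta$ such that
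\begin{equation}\label{repl}
\int_B|\nabla u-\nabla w|^p\leq\delta\int_B\Theta,\qquad\Theta=\Phi+\Psi,\quad\Phi=|\nabla u|^p,\quad\Psi=N_\delta|G|^{p'}.
\end{equation}

Fix $t>0$ and a compact set $Q$. The volume of $M$ is infinite and $\Theta\in L^1$. So almost every point of $Q\cap\{\Theta>t\}$ is the centre of a largest ball on which the mean of $\Theta$ equals $t$, and these balls have bounded radii. Choose disjoint ones $B^j$ such that the $5B^j$ cover almost all of $Q\cap\{\Theta>t\}$. Let $w_j$ be the $p$-harmonic replacement of $u$ in $10B^j$.

The mean of $\Theta$ on $10B^j$ is at most $t$. By \eqref{L} and doubling, $|\nabla w_j|^p\leq C_1t$ on $5B^j$, with $C_1\geq1$ independent of $\delta$. Put $L=2^pC_1$. On $5B^j\cap\{\Phi>Lt\}$ we have $\Phi\leq2^p|\nabla u-\nabla w_j|^p$. Also, $t|B^j|\leq2\int_{B^j\cap\{\Theta>t/2\}}\Theta$. We sum \eqref{repl} over the balls $10B^j$ and let $Q$ exhaust $M$:
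$$\int_{\{\Phi>Lt\}}\Phi\leq C\delta\int_{\{\Theta>t/2\}}\Theta\leq2C\delta\left(\int_{\{\Phi>t/4\}}\Phi+\int_{\{\Psi>t/4\}}\Psi\right).$$
Let $\gamma=q/p-1$ and $J(T)=\int\Phi\min(\Phi,T)^\gamma<\infty$. Multiplying by $\gamma t^{\gamma-1}$ and integrating over $(0,T)$ gives
$$J(LT)\leq2C\delta(4L)^\gamma\left(J(T/4)+\int\Psi^{q/p}\right).$$
Choose $\delta$ with $2C\delta(4L)^\gamma\leq1/2$, absorb $J(T/4)$, and let $T\to\infty$.
\end{proof}

\section{Proof of the main results}

Subsections 3.1 to 3.3 prove Theorem \ref{glue}, and Subsections 3.4 to 3.6 prove Theorem \ref{point}. The corollaries are deduced in Subsection 3.7.

\subsection{Definitions and notation}

Let $M$ be a connected sum of $M_1,\dots,M_k$, and let $N=M_1\sqcup\dots\sqcup M_k$. We identify the isometric parts of $M$ and $N$. Fix a smooth function $0\leq\chi\leq1$, supported in the interior of this common part and equal to $1$ outside a compact set. Let $\chi_i=\chi\mathbf 1_{M_i}$. The product of $\chi$ with a function or a vector field on one of $M$, $N$ can be regarded as living on the other.

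If $u\in W^{1,p}_{loc}(M)$ and $v\in W^{1,p}_{loc}(N)$ agree outside compact sets, then
\begin{equation}\label{locality}
u\in\D_p(M)\iff v\in\D_p(N),
\end{equation}
as one sees by multiplying an approximating sequence by $\chi$.

Fix compact \emph{connected} smooth domains $\Omega\subset M$ and $\Omega_i\subset M_i$ outside which $\chi=1$. When (a) fails and (b) holds, we apply Lemma \ref{field} with $s=q$ to each $p$-hyperbolic $M_i$. This gives $Z_i\in L^{q'}\cap L^\infty$ and $\nu_i$, and we take $\Omega_i$ to contain the support of $\nu_i$.

The Poincar\'e inequality holds on $\Omega$ and on each $\Omega_i$. By the Hahn--Banach theorem it has the following dual form. \emph{If $g\in L^s$, $1<s<\infty$, is supported in one of these domains and has integral zero, then $g=\dv W$ for a field $W$ supported in the same domain, with $\|W\|_s\lesssim\|g\|_s$.}

Put $m=q/(p-1)$, so that $q'<p'<m$, and
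$$\|H\|_*=\|H\|_{q'}+\|H\|_m,\qquad\Sigma(u,G)=\|\nabla u\|_{L^p+L^q}+\|G\|_m^{1/(p-1)}.$$
Then $\|H\|_{p'}\leq\|H\|_*$, and $\|H\|_*\lesssim\|H\|_m$ for fields supported in a fixed compact set.

\subsection{Transplanting a solution}

Solutions cannot be added, so there is no parametrix. Instead we regard a solution as a function $u$ together with a divergence-free field $\sigma=A(\nabla u)-G$, and we move these two objects separately. Before cutting off $u$ we subtract a mean value and apply the Poincar\'e inequality on a connected set. When one constant cannot serve all the ends, we control the mean values by hyperbolicity. Both devices appear, for the Riesz transform, in \cite{De}. For $\sigma$ the corresponding obstruction is its flux through the ends.

\begin{lem}\label{transplant}
Assume (a) or (b), and let $(X,Y)$ be $(M,N)$ or $(N,M)$. For every solution $(u,G)$ on $X$ with $\Sigma=\Sigma(u,G)<\infty$, there is a solution $(\tilde u,\tilde G)$ on $Y$ such that
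$$\|\nabla\tilde u-\chi\nabla u\|_q\lesssim\Sigma,\qquad\|\tilde G-\chi G\|_*\lesssim\Sigma^{p-1}.$$
\end{lem}

\begin{proof}
By homogeneity we may assume $\Sigma=1$. Let $\sigma=A(\nabla u)-G$. By \eqref{local}, for each fixed compact set $Q$,
\begin{equation}\label{core}
\|\nabla u\|_{L^q(Q)}+\|\sigma\|_{L^m(Q)}\lesssim1.
\end{equation}

\emph{The function.} We look for a constant $c$ with
\begin{equation}\label{const}
\|(u-c)\nabla\chi\|_q\lesssim1.
\end{equation}
If $X=M$, take the mean of $u$ on $\Omega$.

If $X=N$, let $c_i$ be the mean of $u$ on $\Omega_i$. If exactly one $M_i$ is $p$-hyperbolic, take $c=c_i$ for that index, and otherwise take $c=0$. On each $p$-parabolic $M_i$ we may add a constant to $u$ without leaving $\D_p$, so we may assume that $c_i=c$ there. In case (a), all the $c_i$ are now equal to $c$. In the remaining case, \eqref{pairing} gives, for each $p$-hyperbolic $M_i$,
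$$\left|\int u\,\nu_i\right|\leq\left(\|Z_i\|_{p'}+\|Z_i\|_{q'}\right)\|\nabla u\|_{L^p+L^q}\lesssim1.$$
Since $\int\nu_i=1$, the Poincar\'e inequality on $\Omega_i$ and \eqref{core} give $|c_i|\lesssim1$. In both cases \eqref{const} follows from the Poincar\'e inequality.

Put $\tilde u=c+\chi(u-c)$. It belongs to $\D_p(Y)$ by \eqref{locality}, and $\nabla\tilde u-\chi\nabla u=(u-c)\nabla\chi$.

\emph{The field.} We look for a divergence-free $\tilde\sigma$ on $Y$ with $\|\tilde\sigma-\chi\sigma\|_*\lesssim1$. We have $\dv(\chi\sigma)=\sum_ig_i$, where $g_i=\langle\sigma,\nabla\chi_i\rangle$ and $\|g_i\|_m\lesssim1$. The fluxes $t_i=\int g_i$ satisfy $|t_i|\lesssim1$. They add up to zero, because $\chi-1\in C_0^\infty(X)$.

If $Y=M$, solve $\dv W=\sum g_i$ in $\Omega$ and put $\tilde\sigma=\chi\sigma-W$.

Let $Y=N$. If $M_i$ is $p$-parabolic, then $\chi_i\in\D_p(M)$ by \eqref{locality}, and so $t_i=0$. In case (a) it follows that all the $t_i$ vanish. Thus $Z_i$ is available whenever $t_i\neq0$. Solve $\dv W_i=g_i-t_i\nu_i$ in $\Omega_i$ and put
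$$\tilde\sigma=\chi\sigma-\sum_i(t_iZ_i+W_i),$$
where $t_i\nu_i$ and $t_iZ_i$ are read as zero if $t_i=0$.

Finally, let $\tilde G=A(\nabla\tilde u)-\tilde\sigma\in L^{p'}$. Then $(\tilde u,\tilde G)$ is a solution, and
$$\tilde G-\chi G=\big(A(\nabla\tilde u)-\chi A(\nabla u)\big)-(\tilde\sigma-\chi\sigma).$$
The first term vanishes outside the support of $1-\chi$, and it is bounded in $L^m$ by \eqref{core} and \eqref{const}.
\end{proof}

\subsection{Proof of Theorem \ref{glue}}

\emph{Step 1. Under (a) or (b), \eqref{CZ} holds on $M$ if and only if it holds on $N$.}

Let $(X,Y)$ be as in Lemma \ref{transplant}, and assume \eqref{CZ} on $Y$. Let $(u,G)$ be a solution on $X$ with $\|G\|_m=1$. We apply the lemma twice, once in each direction.

Let $(v,\chi G)$ be a solution on $Y$. By assumption $\|\nabla v\|_q\lesssim1$. Its transplant $(\tilde v,H)$ on $X$ satisfies $\|\nabla\tilde v\|_q\lesssim1$ and $\|H-\chi^2G\|_*\lesssim1$. Since $1-\chi^2$ has compact support, $\|G-H\|_*\lesssim1$. Test the equations of $u$ and $\tilde v$ with $u-\tilde v\in\D_p(X)$, and use \eqref{mono} with $\delta=1$:
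\begin{align*}
\E:=\int e(\nabla u,\nabla\tilde v)&=\int\langle G-H,\nabla u-\nabla\tilde v\rangle\\
&\leq\|G-H\|_{q'}\|\nabla\tilde v\|_q+C\|G-H\|_{p'}\,\E^{1/p}\lesssim1+\E^{1/p}.
\end{align*}
As $\E$ is finite, $\E\lesssim1$. By \eqref{mono} again, $|\nabla u|\leq2|\nabla\tilde v|+Ce(\nabla u,\nabla\tilde v)^{1/p}$, and therefore $\Sigma(u,G)\lesssim1$.

Now transplant $(u,G)$ to $Y$. We get a solution $(\tilde u,\tilde G)$ with $\|\tilde G\|_m\lesssim1$. By \eqref{CZ} on $Y$, $\|\nabla\tilde u\|_q\lesssim1$, and so $\|\chi\nabla u\|_q\lesssim1$. The support of $1-\chi$ is handled by \eqref{local}. Hence $\|\nabla u\|_q\lesssim1$.

The curvature assumption entered only through the fields $Z_i$, which are not used in case (a).

\medskip
\emph{Step 2. If \eqref{CZ} holds on $M$, then (a) or (b) holds.}

Otherwise we may assume that $M_1$ and $M_2$ are $p$-hyperbolic and that $M_1$ is $q$-parabolic. Let $h$ minimize $\int|\nabla h|^p$ on $\chi_1+\D_p(M)$. It is $p$-harmonic, hence $C^1$. It is not constant: if $h=c$, then \eqref{locality} gives $1-c\in\D_p(M_1)$ and $c\in\D_p(M_2)$, so that $c=1$ and $c=0$.

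For $\varphi\in C_0^\infty(M)$, the pair
$$u_\varphi=h-\chi_1+\varphi,\qquad G_\varphi=A(\nabla u_\varphi)-A(\nabla h)$$
is a solution. For $\varphi=0$ the field $G_\varphi$ is bounded and compactly supported, so \eqref{CZ} gives $\nabla h\in L^q$. Since $M_1$ is $q$-parabolic, $\chi_1\in\D_q(M)$, and there are $\varphi_j$ with $\nabla\varphi_j\to\nabla\chi_1$ in $L^q$. Then $\nabla u_{\varphi_j}\to\nabla h$ in $L^q$, and hence $G_{\varphi_j}\to0$ in $L^m$. Now \eqref{CZ} forces $\nabla h=0$, a contradiction.\qed

\subsection{The case of a compact perturbation}

We begin with a reduction that serves for both parts of Theorem \ref{point}. Assume that $M$ is doubling and that $\Ric\geq-C(1+r)^{-2}$. Then it suffices to prove, for all large $R$,
\begin{align}
\sup_{B_{R/8}}|\nabla w|^p&\lesssim\frac1{|B_{2R}|}\int_{B_{2R}}|\nabla w|^p&&\text{if $w$ is $p$-harmonic in }B_{2R},\label{central}\\
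\sup_{B_R}w&\lesssim\inf_{B_R}w&&\text{if $w>0$ is $p$-harmonic in }B_{5R}.\label{harnack}
\end{align}
Indeed, fix a large constant $C_0$. If $\rho\leq C_0(1+r(x))$, then $B(x,\rho)$ contains a concentric admissible ball of comparable radius and volume, on which \eqref{L} and \eqref{CY} are known. Otherwise, put $R=\rho/40$. Then $R$ is large, $x\in B_{R/8}$ and $B_{20R}\subset B(x,\rho)$. So \eqref{central} gives \eqref{L}. Combining \eqref{central} with the Caccioppoli inequality, and then with \eqref{harnack} on $B_{4R}$, gives \eqref{CY}.

\begin{proof}[Proof of part 1 of Theorem \ref{point}]
Let $M$ be a compact perturbation of $M_1$, where $\Ric\geq0$ on $M_1$. Doubling and the scale-invariant Poincar\'e inequalities pass from $M_1$ to $M$ by \cite{CS}. They imply \eqref{harnack} by \cite{KS}. We prove \eqref{central}, normalizing its right-hand side to be $1$.

Fix $o_1\in M_1$. On the common part of $M$ and $M_1$, the functions $r$ and $d(o_1,\cdot)$ differ by a bounded amount. For large $R$, the ball $U_1=B(o_1,R)$ therefore corresponds to a domain $U\subset B_{2R}$ containing $\Omega$. Let $w_1=c+\chi(w-c)$, where $c$ is the mean of $w$ on $\Omega$. By the Poincar\'e inequality, $\int_{U_1}|\nabla w_1|^p\lesssim|U_1|$. Let $h$ be the $p$-harmonic replacement of $w_1$ in $U_1$. On $M_1$ the proof of \eqref{L} given in Section 2 applies to all balls, so $|\nabla h|\lesssim1$ on $B(o_1,R/2)$.

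We move $h$ back to $M$. Put $\tilde h=c_1+\chi(h-c_1)$, where $c_1$ is the mean of $h$ on $\Omega_1$. Put $\tilde\sigma=\chi A(\nabla h)-W$, where $\dv W=\langle A(\nabla h),\nabla\chi\rangle$ in $\Omega$. Then $\tilde\sigma$ is divergence-free in $U$, the field $H=A(\nabla\tilde h)-\tilde\sigma$ is supported in $\Omega$, and
$$\|\nabla\tilde h\|_{L^p(\Omega)}+\|H\|_{p'}\lesssim1.$$
Since $w-\tilde h\in W_0^{1,p}(U)$, \eqref{mono} gives
$$\E:=\int_Ue(\nabla w,\nabla\tilde h)=-\int_\Omega\langle H,\nabla w-\nabla\tilde h\rangle\lesssim1+\E^{1/p},$$
and so $\E\lesssim1$. Let $x\in B_{R/8}$ and $B=B(x,(1+r(x))/10)$. By \eqref{mono}, $\int_B|\nabla w|^p\lesssim|B|+1$, and $|B|\gtrsim1$ by doubling. As $B$ is admissible, $|\nabla w(x)|\lesssim1$.
\end{proof}

\subsection{The case where $M$ has one end}

On a manifold without boundary, \eqref{Ri} implies by volume comparison (see \cite{PRS}) that
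\begin{equation}\label{vol}
|B_R|\lesssim R^n.
\end{equation}
In this subsection we again allow a boundary, and we prove the following.

\begin{prop}\label{oneend}
If $M$ has one end and satisfies \eqref{S}, \eqref{Ri} and \eqref{vol}, then \eqref{L} and \eqref{CY} hold for all $1<p<\infty$.
\end{prop}

First note that, whatever the number of ends,
\begin{equation}\label{ahlfors}
\rho^n\lesssim|B(x,\rho)|\lesssim\rho^n,\qquad\forall x\in M,\ \rho>0.
\end{equation}
The lower bound is a standard consequence of \eqref{S}, see \cite{SC}. The upper bound is Bishop's for admissible balls, and follows from \eqref{vol} for the others.

The plan is to show that a failure of \eqref{central} produces an entire $p$-harmonic function whose gradient decays like that of the Euclidean fundamental solution, and then to exclude such a function. Put
$$\beta=\frac{n-1}{p-1},\qquad\theta=\frac{n-2}{\beta}.$$
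The computation that opens the next proof is the refined Kato inequality for $p$-harmonic functions, cf. \cite{CCW,AFM}.

\begin{lem}\label{decay}
There is $\rho_0$ such that, if $R>\rho_0$ and $w$ is $p$-harmonic near $\overline{B_R}$, then on $B_R$
$$|\nabla w|\lesssim\sup_{S_R}|\nabla w|+(1+r)^{-\beta}\sup_{B_{\rho_0}}|\nabla w|.$$
\end{lem}

\begin{proof}
Let $g=|\nabla w|$. Where $g>0$, put $\mathbf n=\nabla w/g$ and $\mathbf a=I+(p-2)\,\mathbf n\otimes\mathbf n$. Elsewhere put $\mathbf a=I$. The eigenvalues of $\mathbf a$ lie between $1$ and $p-1$. On $\{g>0\}$, apply the identity
$$\dv(\nabla_YX)=Y(\dv X)+\operatorname{tr}(\nabla X\circ\nabla Y)+\Ric(X,Y)$$
to $X=A(\nabla w)$ and $Y=\nabla w$. It gives
$$\dv(g^{p-1}\mathbf a\nabla g)=g^{p-2}\left(|\nabla^2w|^2+(p-2)|\nabla g|^2+\Ric(\nabla w,\nabla w)\right).$$
Let $g_N=\langle\nabla g,\mathbf n\rangle$ and $g_T^2=|\nabla g|^2-g_N^2$. The equation says that the trace of $\nabla^2w$ on $\mathbf n^\perp$ is $-(p-1)g_N$. Hence
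$$|\nabla^2w|^2\geq g_N^2+2g_T^2+\frac{(p-1)^2}{n-1}g_N^2.$$
Since $\langle\mathbf a\nabla g,\nabla g\rangle=(p-1)g_N^2+g_T^2$, we obtain
$$\dv(g^{\theta-1}\mathbf a\nabla g)\geq g^{\theta-2}\left[(p-1)\Big(\theta-\tfrac{(p-1)(n-2)}{n-1}\Big)g_N^2+\theta g_T^2\right]-\kappa(r)g^\theta.$$
The coefficient of $g_N^2$ is zero. Thus $f=g^\theta$ satisfies $-\dv(\mathbf a\nabla f)\leq\theta\kappa(r)f$ on $\{f>0\}$.

By \eqref{S}, the Dirichlet heat kernel of $-\dv\mathbf a\nabla$ on $B_R$ is at most $Ct^{-n/2}e^{-cd^2/t}$, with constants independent of $w$ and $R$ (see \cite{Da,SC}). So its Green function is at most $Cd^{2-n}$. Let $b>\sup_{S_R}f$. Then $(f-b)_+$ is Lipschitz and compactly supported in $B_R\cap\{f>0\}$, and it satisfies $-\dv(\mathbf a\nabla(f-b)_+)\leq\theta\kappa(r)f$ weakly. Therefore
\begin{equation}\label{green}
f(x)\leq b+C\int_{B_R}d(x,y)^{2-n}\kappa(r(y))f(y)\,dy.
\end{equation}

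For $\rho\geq1$ we have
$$\epsilon(\rho):=\sup_x\int_{\{r\geq\rho\}}d(x,y)^{2-n}\kappa(r(y))\,dy\lesssim\int_{\rho/6}^\infty t\kappa(t)\,dt.$$
For the part where $d(x,y)\geq r(y)/2$, this follows from \eqref{ahlfors} by summing over dyadic shells. On the remaining part, $2r(x)/3<r(y)<2r(x)$. So this part is empty unless $r(x)>\rho/2$, and it contributes at most $Cr(x)^2\kappa(2r(x)/3)$.

Let $\omega=(1+r)^{2-n}$. The inequality $1+r(x)\leq d(x,y)+1+r(y)$ gives
$$d(x,y)^{2-n}\omega(y)\lesssim\omega(x)\left(d(x,y)^{2-n}+\omega(y)\right).$$
Hence $\int_{\{r\geq\rho\}}d(x,y)^{2-n}\kappa\,\omega\,dy\lesssim\epsilon(\rho)\omega(x)$. Now let $a=\sup_{B_\rho}f$ and $\lambda=\sup_{B_R}f/(b+a\omega)<\infty$. Splitting the integral in \eqref{green} at $r=\rho$, we get
$$f\leq b+C_\rho\,a\omega+C\epsilon(\rho)\lambda\,(b+a\omega).$$
Choose $\rho=\rho_0$ with $C\epsilon(\rho_0)\leq1/2$. Then $\lambda\lesssim1$. Let $b$ decrease to $\sup_{S_R}f$ and take the power $1/\theta$.
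\end{proof}

\begin{lem}\label{compact}
Suppose that every $p$-harmonic function on $M$ satisfying
\begin{equation}\label{fast}
|\nabla w|\leq C(1+r)^{-\beta}
\end{equation}
for some $C$ is constant. Then \eqref{central} holds, and hence so does \eqref{L}.
\end{lem}

\begin{proof}
We claim that $\sup_{B_{\rho_0}}|\nabla w|\lesssim\sup_{S_R}|\nabla w|$ for all large $R$ and all $w$ that are $p$-harmonic near $\overline{B_R}$. If not, there are $R_j\to\infty$ and $w_j$ with $w_j(o)=0$, $\sup_{B_{\rho_0}}|\nabla w_j|=1$ and $\sup_{S_{R_j}}|\nabla w_j|\to0$. By Lemma \ref{decay} and the $C^{1,\alpha}$ estimates, a subsequence converges in $C^1_{loc}$ to a non-constant $p$-harmonic function satisfying \eqref{fast}. This proves the claim.

Lemma \ref{decay} now gives $\sup_{B_R}|\nabla w|\lesssim\sup_{S_R}|\nabla w|$. To obtain \eqref{central}, apply \eqref{L} on the admissible balls $B(x,R/10)$, $x\in S_R$.
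\end{proof}

\begin{lem}\label{small}
If $p<n$, every $p$-harmonic function satisfying \eqref{fast} is constant.
\end{lem}

\begin{proof}
Here $\beta>1$. By \eqref{ahlfors}, each shell $\{2^jR\leq r\leq2^{j+1}R\}$ is covered by a bounded number of balls of radius $2^{j-1}R$ centred in it. The function $w$ maps each of them to an interval of length at most $C(2^jR)^{1-\beta}$. So $w(M\setminus B_R)$ has Lebesgue measure at most $CR^{1-\beta}$.

Since $M$ has one end, $M\setminus\overline{B_R}$ has a single unbounded component, and the complement of this component is compact. Its image is an interval, of length at most $CR^{1-\beta}$. Thus $w$ has a limit at infinity, and the maximum principle shows that $w$ is constant.
\end{proof}

As $n\geq3$, we have in particular proved $(L_2)$. We use it to show that spheres are connected within annuli, which is what the case $p\geq n$ requires. The argument is a variant of the one that derives this property from a Poincar\'e inequality \cite{HK,Mi}.

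\begin{lem}\label{annuli}
There are $\varepsilon\in(0,1/4)$ and $N_0$ with the following property. For every $R\geq1$, the sphere $S_R$ is covered by at most $N_0$ balls of radius $\varepsilon R/10$, centred in $B_{4R}\setminus B_{\varepsilon R}$, whose union is connected.
\end{lem}

\begin{proof}
Suppose that $x,y\in S_R$ lie in different components of $B_{4R}\setminus\overline{B_{\varepsilon R}}$, and let $U$ be the component of $x$. The function $\psi=\min(1,r/(\varepsilon R)-1)\mathbf 1_U$ belongs to $W^{1,2}(B_{4R})$, and its energy is at most $C(\varepsilon R)^{n-2}$. It equals $1$ on $B(x,R/2)$ and $0$ on $B(y,R/2)$. Let $h$ be its harmonic replacement in $B_{4R}$.

By \eqref{S} applied to $h-\psi$, and by \eqref{ahlfors}, each of these two balls contains a point where $|h-\psi|\lesssim\varepsilon^{(n-2)/2}$. By $(L_2)$, $R|\nabla h|\lesssim\varepsilon^{(n-2)/2}$ on $B_{2R}$. Joining the two points through $o$ gives $1\lesssim\varepsilon^{(n-2)/2}$.

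So for a small fixed $\varepsilon$, the sphere $S_R$ lies in a single component $U$. Take as centres a maximal $\varepsilon R/10$-separated subset of $U$. Their number is bounded by \eqref{ahlfors}.
\end{proof}

\begin{lem}\label{large}
If $p\geq n$, every $p$-harmonic function satisfying \eqref{fast} is constant.
\end{lem}

\begin{proof}
We may assume that $w(o)=0$ and that $C=1$ in \eqref{fast}. By the maximum principle, $\min_{S_R}w\leq0\leq\max_{S_R}w$.

Let $p=n$. Then $\beta=1$, and Lemma \ref{annuli} gives $\osc_{S_R}w\lesssim1$. So $w$ is bounded. By \eqref{vol}, logarithmic cut-off functions have $n$-energy tending to zero. The Caccioppoli inequality then gives $\nabla w=0$.

Let $p>n$. Since $w_+$ is a subsolution, $\mu=\dv A(\nabla w_+)$ is a non-negative measure. Testing with a cut-off function gives
\begin{equation}\label{mass}
\mu(B_R)\lesssim\frac1R\int_{B_{2R}\setminus B_R}|\nabla w_+|^{p-1}.
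\end{equation}
By \eqref{fast}, the right-hand side is bounded. Thus $\mu$ is finite, and
$$\delta_R:=\mu(M\setminus B_{\varepsilon R/4})+R^{-1}\longrightarrow0.$$
Define $\tau>0$ by $\tau^{p-1}=\delta_RR^{p-n}$, and let $\ell=\log(w_++\tau)$. Choose $0\leq\varphi\leq1$ equal to $1$ on $B_{5R}\setminus B_{\varepsilon R/2}$, supported in $B_{6R}\setminus B_{\varepsilon R/4}$, with $|\nabla\varphi|\lesssim1/R$. Moser's test function $\varphi^p(w_++\tau)^{1-p}$ gives
$$(p-1)\int\varphi^p|\nabla\ell|^p\leq p\int\varphi^{p-1}|\nabla\ell|^{p-1}|\nabla\varphi|+\tau^{1-p}\delta_R.$$
Hence $\int\varphi^p|\nabla\ell|^p\lesssim R^{n-p}$. The balls of Lemma \ref{annuli} are admissible, and $\varphi=1$ on their doubles. So \eqref{morrey} gives $\osc_{S_R}\ell\lesssim1$. Since $w_+$ vanishes somewhere on $S_R$, it follows that $w_+\lesssim\tau$ on $S_R$, and then on $B_R$.

By the Caccioppoli inequality, $\int_{B_{R/2}}|\nabla w_+|^p\lesssim R^{n-p}\tau^p$. With \eqref{mass} and H\"older's inequality, this gives
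$$\mu(B_{R/4})\lesssim R^{n-p}\tau^{p-1}=\delta_R.$$
Therefore $\mu=0$. So $w_+$ is a non-negative $p$-harmonic function vanishing at $o$, and $w_+=0$ by the strong maximum principle. The same argument applies to $-w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{oneend}]
Lemmas \ref{compact}, \ref{small} and \ref{large} give \eqref{central} for every $p$. Let $w>0$ be $p$-harmonic in $B_{5R}$. On the balls of Lemma \ref{annuli}, Theorem \ref{WZ} gives $|\nabla\log w|\lesssim1/R$. Hence $\max_{S_R}w\lesssim\min_{S_R}w$, and \eqref{harnack} follows from the maximum principle.
\end{proof}

\subsection{The case where $M$ has several ends}

To finish the proof of Theorem \ref{point}, assume \eqref{S} and \eqref{Ri}, and suppose that $M$ has at least two ends. Then there is a smooth $0\leq\psi\leq1$ with $\nabla\psi$ supported in a compact set $Q$, such that $\{\psi=0\}$ and $\{\psi=1\}$ are both unbounded. For large $R$, let $w$ be its $p$-harmonic replacement in $B_R$, extended by $\psi$. Then $0\leq w\leq1$, and
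$$\E:=\int_M|\nabla w|^p=\int\langle A(\nabla w),\nabla\psi\rangle\lesssim\sup_Q|\nabla w|^{p-1}.$$
If \eqref{CY} holds, we apply it to $1+w$ and get $\E^{1/p}\lesssim R^{-1/p'}$. If \eqref{L} holds, we get $\E\lesssim(\E/R^n)^{1/p'}$, which implies the same bound.

Take $x,y\in S_{2R}$ with $\psi(x)=1$ and $\psi(y)=0$. Along the minimizing geodesics from $x$ to $o$ and from $o$ to $y$, place $O(\log R)$ balls $B(z,(1+r(z))/40)$, so that any two consecutive ones lie in a common admissible ball of comparable radius. The mean of $w$ is $1$ on the first ball and $0$ on the last. By the Poincar\'e inequality and \eqref{ahlfors},
$$1\lesssim\E^{1/p}\,(1+R^{1-n/p})\log R\lesssim\left(R^{-1/p'}+R^{(1-n)/p}\right)\log R.$$
This is false for large $R$. So both \eqref{CY} and \eqref{L} fail.\qed

\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{c1}]
For large $R$, every unbounded component of the complement of a given compact set contains a ball of radius $R/2$ centred on $S_R$. By \eqref{ahlfors}, $M$ therefore has a finite number $k$ of ends, each of infinite volume. Choose a compact smooth domain whose complement has exactly $k$ components, all unbounded. Let $M_1,\dots,M_k$ be their closures, with the metric changed to a product near the boundary. Then $M$ is a connected sum of the $M_i$, and each $M_i$ has one end. The distance to a base point of $M_i$ differs from $r$ by a bounded amount, so $M_i$ satisfies \eqref{Ri} and \eqref{vol}.

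It also satisfies \eqref{S}. Indeed, applying \eqref{S} on $M$ to $\chi_if$, and the local Sobolev inequality to $(1-\chi_i)f$, gives
$$\|f\|_{\frac{2n}{n-2}}\lesssim\|\nabla f\|_2+\|f\|_{L^2(\Omega_i)},\qquad\forall f\in C_0^\infty(M_i).$$
If $M_i$ were $2$-parabolic, we could let $f\to1$ and conclude that its volume is finite. So it is $2$-hyperbolic, and the last term can be dropped.

By Propositions \ref{oneend} and \ref{LCZ}, each $M_i$ satisfies \eqref{CZ} for all $1<p<q<\infty$. By \eqref{vol}, $M_i$ is $s$-parabolic for $s\geq n$. For $2\leq s<n$, applying \eqref{S} to a power of $|f|$ gives $\|f\|_{ns/(n-s)}\lesssim\|\nabla f\|_s$, so $M_i$ is $s$-hyperbolic. By Lemma \ref{field}, the same is true for $1<s<2$. Thus (a) and (b) both fail exactly when $k\geq2$ and $p<n\leq q$, and Theorem \ref{glue} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Each $M_i$ is doubling and satisfies \eqref{L}. By Proposition \ref{LCZ} it satisfies \eqref{CZ}. By Holopainen's criterion \cite{Ho} for manifolds with $\Ric\geq0$, $M_i$ is $s$-hyperbolic if and only if $I_i(s)<\infty$. The stated condition is therefore the failure of both (a) and (b) in Theorem \ref{glue}.
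\end{proof}

\end{document}
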